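# Optimal Competitive Ratios for Non-preemptive Scheduling in a Smart Grid Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online non-preemptive scheduling of power requests with release times and deadlines, where each timeslot costs the $\alpha$-th power of its load. Liu, Liu and Wong gave a competitive ratio polylogarithmic in the ratio of the longest to the shortest duration. The best ratio known that is independent of the durations is $\rho_\alpha=(2^{1/\alpha}-1)^{-\alpha}\approx(1.443\alpha)^\alpha$, attained by the greedy algorithm. The best known lower bound is about $(\alpha/3)^\alpha$.

We prove that, for every real $\alpha>1$, the optimal deterministic ratio is exactly $\rho_\alpha$. We also beat this ratio with a randomized algorithm. Its ratio is arbitrarily close to a constant $\delta_\alpha<\rho_\alpha$, the $\alpha$-th moment of a generalized Dickman distribution, and $\delta_\alpha\le(1.223\alpha)^\alpha$. The algorithm fixes the start time of each request on release, and $\delta_\alpha$ is exactly optimal among randomized algorithms that do so.

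## 1 Introduction

We consider the problem $\mathsf{GRID}$, which Liu, Liu and Wong [7] use to model demand response in a smart grid. Requests arrive over time. Each has a power requirement (its height), a duration (its width) and an interval within which it must run without interruption. The operator pays the $\alpha$-th power of the load in each timeslot, where $\alpha>1$.

A long request cannot be moved once it has started, and shorter requests may then arrive on top of it. On the other hand, the operator may wait and observe the load before starting a request. We ask for the best competitive ratio under these rules.

**Previous work.** Let $K$ be the ratio of the largest to the smallest width. The main theorem of [7] gives a deterministic algorithm with competitive ratio
$$(36\lceil\log K\rceil)^\alpha\,\bigl(8(e+e^2)^\alpha+1\bigr).$$
For fixed $\alpha$, the lower bound in [7] is $((\lfloor\alpha\rfloor+1)/3)^\alpha$. Chau, Feng and Nguyen [4] removed the dependence on $K$. Their bound, stated as $\Theta(\alpha^\alpha)$, determines the ratio up to a factor exponential in $\alpha$.

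The sharpest upper bound comes from load balancing. Awerbuch et al. [1] analyzed the greedy algorithm on unrelated machines. Caragiannis [3] improved its ratio to
$$\rho_\alpha=(2^{1/\alpha}-1)^{-\alpha}$$
and showed that greedy is best possible among deterministic algorithms there. Li, Li and Nagarajan [6, Theorem 1] prove the upper bound $\rho_\alpha$ for requests that occupy several resources, which includes $\mathsf{GRID}$. The lower bounds for machines do not carry over to $\mathsf{GRID}$. They use arbitrary sets of machines, and they require every job to be assigned on arrival.

For unrelated machines, Caragiannis [3] also gave randomized algorithms that beat greedy for the integers $2\le\alpha\le137$, with ratio $5$ at $\alpha=2$. For $\alpha=2$, Borst and Kashaev [2] showed that $5$ is optimal for independent rounding and that correlated rounding does better. Huang et al. [5] reached $4.69$. We know of no earlier randomized algorithm that beats greedy for $\mathsf{GRID}$.

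**Our contribution.** Call an algorithm *committing* if it fixes the start time of each job when the job is released. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and put
$$D=\sum_{i\ge1}(U_1\cdots U_i)^{1/\alpha},\qquad \delta_\alpha=\mathbb E\,D^\alpha .$$
The variable $D$ has the generalized Dickman distribution with parameter $\alpha$. We prove the following for every real $\alpha>1$.

- For every $\varepsilon>0$ there is a randomized committing algorithm with ratio $\delta_\alpha+\varepsilon$ (Theorem 4). We have $\delta_\alpha<\rho_\alpha$, and $\rho_\alpha/\delta_\alpha$ grows exponentially in $\alpha$ (Lemma 1).
- The optimal deterministic ratio is exactly $\rho_\alpha$, even for algorithms that postpone their decisions (Theorem 10).
- The optimal ratio of randomized committing algorithms is exactly $\delta_\alpha$ (Theorem 12). So for $\alpha=2$, in contrast to unrelated machines, correlated rounding cannot bring a committing algorithm below $5$.

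| | $\alpha=2$ | $\alpha=3$ | $\alpha=4$ | large $\alpha$ |
|---|---|---|---|---|
| Deterministic lower bound of [7] | $1$ | $2.37$ | $7.72$ | $\approx(\alpha/3)^\alpha$ |
| Deterministic, exact: $\rho_\alpha$ | $3+2\sqrt2$ | $56.95$ | $780.3$ | $\Theta((\alpha/\ln2)^\alpha)$ |
| Randomized committing, exact: $\delta_\alpha$ | $5$ | $41.5$ | $482.3$ | $\le(1.223\alpha)^\alpha$ |

*Table 1: Summary of the competitive ratios.*

For randomized algorithms that may postpone, we determine the ratio only up to a factor exponential in $\alpha$. We do so for every bound on $K$ (Corollary 14). In particular, the bound of [7] has the right form when $\log K\le\alpha$.

Our algorithm is greedy with respect to a potential that measures the worst possible future of a single timeslot. The main difficulty in the deterministic lower bound is that a waiting algorithm can notice where the offline schedule runs a job and start its own copy there. Our adversary uses jobs of many widths, so that the offline schedule can fill such interrupted intervals with shorter jobs that the algorithm has already run.

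**Organization of the paper.** Section 2 gives the definitions and compares the two constants. Section 3 presents the algorithm. Sections 4 and 5 prove the deterministic and the randomized lower bounds. Section 6 lists what remains open.

## 2 Definitions and preliminaries

**The input.** Timeslot $t$ is the interval $[t,t+1)$, for an integer $t\ge0$. A job $J$ has an integral release time $r(J)$, deadline $d(J)$, width $w(J)\geq1$ and height $h(J)\geq1$. Its feasible interval $I(J)=[r(J),d(J))$ has length at least $w(J)$.

**Feasible schedule.** A schedule gives each job $J$ an integral start time $s$ such that the execution interval $[s,s+w(J))$ lies in $I(J)$. The load $\ell(t)$ is the total height of the jobs running in slot $t$, and the cost is $\sum_t\ell(t)^\alpha$. We write $\mathrm{OPT}$ for the minimum cost and $\ell^*$ for the load of an optimal schedule.

**Online algorithms.** At time $t$ an online algorithm learns the jobs released at $t$ and then chooses which jobs to start at $t$. It is $c$-competitive if its expected cost is at most $c\cdot\mathrm{OPT}$ on every input. For randomized algorithms the input is fixed in advance. The *optimal ratio* of a class of algorithms is the infimum of the values $c$ achieved in the class.

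**The two constants.** For $0<p\le1$ and $0<q<1$, let
$$Z(p,q)=\sum_{i\ge1}q^{i/\alpha}B_i,$$
where the $B_i$ are independent Bernoulli variables with mean $p$.

**Lemma 1.**

1. $\delta_\alpha<\rho_\alpha$.
2. $\alpha^\alpha\le\delta_\alpha\le(1.223\alpha)^\alpha$ and $0.65\,(\alpha/\ln2)^\alpha\le\rho_\alpha\le(\alpha/\ln2)^\alpha$.
3. If $p\to0$ and $p/\ln(1/q)\to1$, then $\mathbb E\,Z(p,q)^\alpha\to\delta_\alpha$.

*Proof.* The points $-\ln(U_1\cdots U_i)$ form a Poisson process of rate $1$. Put $\varphi(s)=\exp(\theta e^{-s/\alpha})-1$. By Campbell's formula, for every real $\theta$,
$$\ln\mathbb E\,e^{\theta D}=\int_0^\infty\varphi(s)\,ds=\alpha\int_0^\theta\frac{e^x-1}{x}\,dx. \tag{1}$$
Hence $D$ has all moments, and its $m$-th cumulant is $\alpha/m$.

(1) We have $D=U_1^{1/\alpha}(1+D')$, where $D'$ is a copy of $D$ independent of $U_1$. So $2\,\mathbb E D^\alpha=\mathbb E(1+D)^\alpha$. As $D$ is not constant, Minkowski's inequality is strict and gives $2^{1/\alpha}\|D\|_\alpha<1+\|D\|_\alpha$. This is the claim.

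(2) Jensen's inequality gives $\delta_\alpha\ge(\mathbb ED)^\alpha=\alpha^\alpha$. For the upper bound, use $x^\alpha\le(\alpha/(e\theta))^\alpha e^{\theta x}$ with $\theta=\ln2$. The last integral in (1) is then below $0.8345$, and $e^{-0.1655}/\ln2<1.223$. The bounds on $\rho_\alpha$ follow from $1/x-1/2\le1/(e^x-1)\le1/x$ at $x=(\ln2)/\alpha$ and from Bernoulli's inequality.

(3) Put $\eta=\ln(1/q)$. The function $\varphi$ is bounded, monotone and integrable, so
$$\ln\mathbb E\,e^{\theta Z(p,q)}=\sum_{i\ge1}\ln\bigl(1+p\varphi(i\eta)\bigr)\longrightarrow\int_0^\infty\varphi(s)\,ds .$$
The moment generating functions thus converge for all real $\theta$. This gives convergence in distribution and uniform integrability of the $\alpha$-th powers. ∎

## 3 Online algorithm for the general case

Fix an integer $N\ge1$ and put $q=N/(N+1)$. A *coin* is a Bernoulli variable with mean $1/N$. The algorithm selects $N$ candidate start times for each job and uses one of them at random.

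### 3.1 Potentials and the online algorithm

For a finite multiset $\mathbf g=\{g_1,g_2,\dots\}$ of non-negative heights, let $X_{\mathbf g}=\sum_i g_iB_i$ with independent coins $B_i$. Let $\Psi(\mathbf g)=\mathbb E X_{\mathbf g}^\alpha$.

For a real function $\Phi$ on such multisets, write $\Delta_h(\mathbf g)=\Phi(\mathbf g\uplus\{h\})-\Phi(\mathbf g)$. We call $\Phi$ a *$c$-potential* if, for all $\mathbf g$ and all $h,h'\ge0$:

- **(P1)** $\Phi(\emptyset)=0$ and $\Delta_0(\mathbf g)=0$.
- **(P2)** $\Delta_h(\mathbf g)\le\Delta_h(\mathbf g')$ whenever $\mathbf g\subseteq\mathbf g'$, and $\Delta_h(\mathbf g)+\Delta_{h'}(\mathbf g)\le\Delta_{h+h'}(\mathbf g)$.
- **(P3)** $N\Delta_h(\mathbf g)\le\Phi(\mathbf g)-\Psi(\mathbf g)+ch^\alpha$.

**Algorithm $\mathcal R_\Phi$.** Keep a multiset $\mathbf g_t$ for each slot $t$, initially empty. When a job $J$ is released, repeat the following two steps $N$ times.

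1. Choose a feasible start time $s$ that minimizes $\sum_{t=s}^{s+w(J)-1}\Delta_{h(J)}(\mathbf g_t)$, taking the earliest in case of ties. Record $s$ as a candidate.
2. Add $h(J)$ to $\mathbf g_t$ for $s\le t<s+w(J)$.

Then commit $J$ to one of its $N$ candidates, uniformly and independently of all earlier choices. The multisets do not depend on these random choices.

**Lemma 2.** If $\Phi$ is a $c$-potential, then $\mathcal R_\Phi$ is $c$-competitive.

*Proof.* Let $\mathbf g_t$ denote the final multisets, and let $E^*(J)$ be the execution interval of $J$ in an optimal schedule. By the greedy choice and the first part of (P2), each candidate of $J$ increases $\sum_t\Phi$ by at most $\sum_{t\in E^*(J)}\Delta_{h(J)}(\mathbf g_t)$. Summing over all candidates, and then using the second part of (P2) and (P3), we get
$$\sum_t\Phi(\mathbf g_t)\le N\sum_t\sum_{J:\,t\in E^*(J)}\Delta_{h(J)}(\mathbf g_t)\le N\sum_t\Delta_{\ell^*(t)}(\mathbf g_t)\le\sum_t\bigl(\Phi(\mathbf g_t)-\Psi(\mathbf g_t)\bigr)+c\cdot\mathrm{OPT}.$$
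Hence $\sum_t\Psi(\mathbf g_t)\le c\cdot\mathrm{OPT}$.

It remains to show that $\mathbb E\,\ell(t)^\alpha\le\Psi(\mathbf g_t)$. Let $y_1,\dots,y_N$ be the loads that the candidates of one job would put on slot $t$. For any convex function $f$,
$$f\Bigl(\sum_iy_iB_i\Bigr)\ge f(0)+\sum_iB_i\bigl(f(y_i)-f(0)\bigr).$$
Taking expectations gives $\mathbb Ef(\sum_iy_iB_i)\ge\frac1N\sum_if(y_i)$. The contributions of different jobs to $\ell(t)$ are independent. We can therefore replace them, one at a time, by the corresponding sums $\sum_iy_iB_i$ without decreasing the $\alpha$-th moment. The result is $X_{\mathbf g_t}$. ∎

### 3.2 A potential for every $\alpha$

Put $c_N=\mathbb E\,Z(1/N,q)^\alpha$. Let $u=(u_1,u_2,\dots)$ be a non-negative sequence with finite support, and let $S_k(u)=\sum_{i=1}^ku_iB_i$ for independent coins $B_i$. For a bounded random variable $X\ge0$ independent of these coins, define
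$$G(X,u)=(1-q)\sum_{k\ge0}q^k\Bigl(\mathbb E\bigl(X+S_k(u)\bigr)^\alpha-c_Nu_{k+1}^\alpha\Bigr),\qquad \phi(X)=\sup_uG(X,u).$$
Informally, $u$ lists future jobs that are offered to a slot. After a geometric number of offers, the optimum puts the next job there.

**Lemma 3.** The function $\Phi(\mathbf g)=\phi(X_{\mathbf g})$ is finite and is a $c_N$-potential.

*Proof.* *Property (P1).* Clearly $\Delta_0=0$ once $\phi$ is known to be finite, so we show that $\phi(0)=0$. Set $u_j=0$ for $j\le0$. Then $S_k(u)$ has the same distribution as $\sum_{i\ge1}B_iu_{k+1-i}$.

Consider the norm $\|x\|=(\sum_{k\ge0}q^k|x_k|^\alpha)^{1/\alpha}$ on sequences. Shifting a sequence $i$ places to the right multiplies its norm by $q^{i/\alpha}$. For fixed values of the coins, the triangle inequality therefore gives
$$\sum_{k\ge0}q^k\Bigl(\sum_{i\ge1}B_iu_{k+1-i}\Bigr)^\alpha\le\Bigl(\sum_{i\ge1}B_iq^{i/\alpha}\Bigr)^\alpha\sum_{k\ge0}q^ku_{k+1}^\alpha .$$
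Taking expectations shows that $G(0,u)\le0$. Equality holds for $u=0$.

*Property (P3) and finiteness.* Let $(h,u)$ be the sequence $u$ with $h$ put in front, and let $B$ be a new coin. Separating the term $k=0$ gives
$$G(X,(h,u))=(1-q)(\mathbb EX^\alpha-c_Nh^\alpha)+q\,G(X+hB,u).$$
Take the supremum over $u$ and multiply by $N+1$:
$$(N+1)\,\phi(X)\ge\mathbb EX^\alpha-c_Nh^\alpha+N\phi(X+hB). \tag{2}$$
With $X=0$, this shows that $\phi(hB)\le c_Nh^\alpha/N$. If $X\le m$, then monotonicity and Jensen's inequality give $G(X,u)\le G(m,u)\le G(NmB,u)$. So $0\le\phi(X)<\infty$, and (2) is (P3).

*Property (P2).* We use a lattice argument in the style of Topkis [9]. Let $X,Y,Y'\ge0$ be bounded and possibly dependent on each other. Let $u\vee v$ and $u\wedge v$ denote the coordinatewise maximum and minimum of two sequences. Apply the inequality
$$(x+y)^\alpha+(x+y')^\alpha\le(x+y+y')^\alpha+x^\alpha\qquad(x,y,y'\ge0)$$
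with
$$x=X+S_k(u\wedge v),\qquad y=Y+S_k(u-u\wedge v),\qquad y'=Y'+S_k(v-u\wedge v).$$
Since $u_j^\alpha+v_j^\alpha=(u\vee v)_j^\alpha+(u\wedge v)_j^\alpha$, we obtain
$$G(X+Y,u)+G(X+Y',v)\le G(X+Y+Y',u\vee v)+G(X,u\wedge v).$$
Consequently,
$$\phi(X+Y)+\phi(X+Y')\le\phi(X+Y+Y')+\phi(X).$$
Take $X=X_{\mathbf g}$. The choice $Y=X_{\mathbf g'\setminus\mathbf g}$ and $Y'=hB$, with independent coins, gives the first part of (P2). The choice $Y=hB$ and $Y'=h'B$, with the same coin $B$, gives the second. ∎

**Theorem 4.** For every $\alpha>1$ and $\varepsilon>0$, there is a randomized committing algorithm for $\mathsf{GRID}$ that is $(\delta_\alpha+\varepsilon)$-competitive.

*Proof.* By Lemmas 2 and 3, the ratio $c_N$ is achievable for every $N$. By Lemma 1(3), $c_N\to\delta_\alpha$. ∎

For $N=1$ the algorithm is deterministic, and its ratio is $c_1=(\sum_{i\ge1}2^{-i/\alpha})^\alpha=\rho_\alpha$. This recovers the known upper bound.

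The proof of Lemma 2 does not use that jobs occupy intervals or have constant height. Theorem 4 therefore holds whenever each request chooses one of finitely many non-negative load vectors. This includes unrelated machines and jobs whose power varies during execution.

### 3.3 An explicit potential for integral $\alpha$

We claim no running time bound for the potential of Lemma 3. When $\alpha$ is an integer, it can be replaced by a formula. For $1\le m\le\alpha$, put
$$\kappa_m(\mathbf g)=\frac1N\sum_ig_i^m,\qquad\sigma_m=N(1-q^{m/\alpha}),\qquad\gamma_m=\sum_\pi\frac{m\,n_m(\pi)}{\alpha}\prod_{b\in\pi}\frac1{\sigma_{|b|}} .$$
Here $\pi$ ranges over the set partitions of $\{1,\dots,\alpha\}$, and $n_m(\pi)$ is the number of blocks of size $m$.

**Lemma 5.** The function $\Phi=\sum_m\gamma_m\sigma_m^{\alpha/m-1}\kappa_m^{\alpha/m}$ is a $c$-potential with $c=\sum_m\gamma_m$. Moreover, $c\to\delta_\alpha$ as $N\to\infty$.

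*Proof.* (P1) is immediate. (P2) holds because $x^{\alpha/m}$ is convex in $x$ and $(\kappa+h^m/N)^{\alpha/m}$ is convex in $h$.

For (P3), expanding $X_{\mathbf g}^\alpha$ gives $\Psi\le\sum_\pi\prod_{b\in\pi}\kappa_{|b|}$. Apply the AM–GM inequality to $\prod_{b\in\pi}\sigma_{|b|}\kappa_{|b|}$ with weights $|b|/\alpha$. This yields
$$\Psi\le\sum_m\gamma_m(\sigma_m\kappa_m)^{\alpha/m}. \tag{3}$$
Fix $m$ and write $p=\alpha/m$, $\theta=q^{1/p}$ and $\lambda=\sigma_m^{p-1}$. By convexity,
$$(\kappa_m+h^m/N)^p\le\theta^{1-p}\kappa_m^p+(1-\theta)^{1-p}N^{-p}h^\alpha .$$
Since $N\theta^{1-p}=(N+1)\theta$ and $\sigma_m=N(1-\theta)$, it follows that
$$N\lambda\bigl((\kappa_m+h^m/N)^p-\kappa_m^p\bigr)\le\lambda\kappa_m^p-(N+1)(1-\theta)\lambda\kappa_m^p+h^\alpha\le\lambda\kappa_m^p-(\sigma_m\kappa_m)^p+h^\alpha .$$
Multiplying by $\gamma_m$, summing over $m$ and using (3) gives (P3).

Finally, $\sigma_m\to m/\alpha$, so $c\to\sum_\pi\prod_{b\in\pi}\alpha/|b|$. By (1) and the moment–cumulant formula, this limit is $\mathbb ED^\alpha$. ∎

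On $n$ jobs, the objective in Step 1 is piecewise linear in $s$ with $O(nN)$ breakpoints. For fixed integral $\alpha$ and fixed $\varepsilon$, the algorithm thus needs polynomially many arithmetic operations and root extractions.

## 4 Lower bound for deterministic algorithms

In this section the algorithm may postpone its decisions. We measure what an adversary can gain per timeslot on top of a given base load, and we prove a recursive inequality for this quantity.

### 4.1 A game with a base load

Fix $c>0$. For a rational $a>0$ and an integer $T\ge1$, the game $\Gamma(a,T)$ is played on $[0,T)$. At each time, the adversary releases finitely many jobs with positive rational heights and feasible intervals inside $[0,T)$. The scheduler then chooses which jobs to start, and it must meet all deadlines. The adversary's payoff is
$$\sum_{t<T}\bigl(a+\ell(t)\bigr)^\alpha-c\cdot\mathrm{OPT},$$
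where $\ell$ and $\mathrm{OPT}$ refer only to the released jobs. Let $V(a)$ be the supremum of all $v$ such that, for some $T$, some adversary strategy guarantees a payoff of at least $vT$.

**Observation 6.**

1. $V(a)\ge a^\alpha$.
2. $V(a)=a^\alpha V(1)$.
3. If a payoff of $v$ per slot can be guaranteed on $T$ slots, then it can be guaranteed on any multiple of $T$ slots.

These follow, respectively, by releasing nothing, by scaling all heights, and by repeating the strategy.

**Lemma 7.** If a deterministic algorithm for $\mathsf{GRID}$ is $c'$-competitive for some $c'<c$, then $V(1)<\infty$.

*Proof.* Choose $C$ such that $c'(1+y)^\alpha\le C+cy^\alpha$ for all $y\ge0$. Fix an adversary strategy in $\Gamma(1,T)$. It has finitely many possible plays, so all its heights have a common denominator $\lambda$.

Multiply the heights by $\lambda$, add a job with height $\lambda$, width $T$ and feasible interval $[0,T)$, and let the algorithm act as the scheduler. Let $\ell^*$ be the load of an optimal schedule for the jobs of the game. After dividing by $\lambda^\alpha$, competitiveness gives
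$$\sum_{t<T}(1+\ell(t))^\alpha\le c'\sum_{t<T}(1+\ell^*(t))^\alpha\le CT+c\cdot\mathrm{OPT}.$$
Hence $V(1)\le C$. ∎

### 4.2 The adversary

Assume that $V(1)$ is finite. Fix a rational $h>0$, an integer $k\ge2$ and $\varepsilon>0$. By Observation 6(3), there is a common length $\tau$ for which the adversary has

- a *low strategy*, guaranteeing $(V(1)-\varepsilon)\tau$ in $\Gamma(1,\tau)$, and
- a *high strategy*, guaranteeing $(V(1+h)-\varepsilon)\tau$ in $\Gamma(1+h,\tau)$.

Divide time into *rounds* of $\tau$ slots. In a *low* or *high* round, the adversary plays the corresponding strategy within that round. In a *quiet* round it plays neither.

**Main jobs.** The adversary also releases *main jobs* $J_1,\dots,J_n$ of height $h$. Job $J_i$ has a *size* $s_i$, and its width is $s_i\tau$. There are $k$ classes, and class $p\in\{1,\dots,k\}$ consists of $k^{k-p}$ jobs of size $k^p$. The jobs are numbered in increasing order of class.

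Each class has total size $U=k^k$. The total size of all main jobs is $W=kU$, and $n\le U$. Put
$$L_i=3W\cdot2^{n-i},\qquad R=2L_1 .$$
None of these numbers depends on $\varepsilon$ or $\tau$.

**Adversary $\Lambda$.** The adversary plays $\Gamma(1,R\tau)$ in $n$ consecutive phases. At the beginning of phase $i$ it releases $J_i$, with a feasible interval of $L_i$ rounds. Number the rounds of the phase from $1$, and let $m_i$ be the round in which the scheduler starts $J_i$.

1. Rounds $1,\dots,\min\{m_i,s_i\}$ are quiet. They form the *gap* of $J_i$.
2. Rounds $s_i+1,\dots,m_i$, if there are any, are low.
3. Rounds $m_i+1,\dots,m_i+s_i-1$ are high, and then the phase ends.

The type of each round depends only on what happened before it. The scheduler is running $J_i$ throughout the high rounds of phase $i$. We call $J_i$ *early* if $m_i<s_i$.

After phase $n$ comes a *final stretch* of quiet rounds, whose length is specified next. All remaining rounds are low.

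**Offline schedule of the main jobs.** A job that is not early is run in its own gap, which it fills exactly.

The gaps of the early jobs are treated in chronological order. Into the gap of an early job of class $p$, we pack unplaced early jobs of classes below $p$, one after another, as long as one of them fits. The early jobs left at the end are run consecutively in the final stretch, which is made just long enough to hold them.

**Lemma 8.** The phases, the final stretch and all feasible intervals fit into $R$ rounds. The offline schedule is feasible, and it runs the main jobs without overlap in quiet rounds. The number $Q$ of quiet rounds is at most $W+2U$.

*Proof.* The scheduler meets the deadline of $J_i$, so $m_i\le L_i-s_i+1$. Thus phase $i$ has at most $L_i$ rounds, and the deadline of $J_i$ is at most $\sum_{j\le i}L_j$ rounds after time $0$. The final stretch has at most $W$ rounds, and $\sum_iL_i+W\le R$. This proves the first claim.

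If $J_i$ is early, then phase $i$ has at most $2W$ rounds. The final stretch therefore ends at most
$$2W+\sum_{j>i}L_j+W=L_i$$
rounds after the release of $J_i$, that is, by its deadline. An early job is placed in a later phase or in the final stretch, so it runs within its feasible interval.

It remains to bound $Q-W$, the number of unoccupied quiet rounds. These lie in gaps of early jobs. Call such a gap of class $p$ *exhausted* if, after it has been treated, all early jobs of classes below $p$ have been placed.

A gap of class $p$ that is not exhausted has fewer than $k^{p-1}$ unoccupied rounds. All such gaps together have at most $\sum_pk^{k-p}k^{p-1}=U$ unoccupied rounds.

If there is an exhausted gap, let $p$ be the largest class that has one. Consider all gaps of early jobs of classes at most $p$. Their total length is at most the total size of those jobs, and they contain every early job of class below $p$. Hence they have at most $U$ unoccupied rounds, as $U$ is the total size of class $p$. In total, $Q-W\le2U$. ∎

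**Lemma 9.** If $V(1)<\infty$, then for every rational $h>0$,
$$V(1+h)\le2V(1)-1+ch^\alpha .$$

*Proof.* Extend the offline schedule by scheduling the jobs of each low or high round optimally within that round. By Lemma 8, these schedules overlap neither each other nor the main jobs. Their costs therefore add, and the main jobs cost $h^\alpha W\tau$.

The scheduler's decisions on the jobs of a low or high round form a legal play of the smaller game. In a high round, the running main job raises the base load to at least $1+h$. Any further load from main jobs only increases the payoff.

So each low round contributes at least $(V(1)-\varepsilon)\tau$ to the payoff, and each high round at least $(V(1+h)-\varepsilon)\tau$. Each quiet round contributes at least $\tau$, before we charge for the main jobs. There are exactly $W-n$ high rounds. Since $V(1)\ge1$, the payoff divided by $\tau$ is at least
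$$R\bigl(V(1)-\varepsilon\bigr)+(W-n)\bigl(V(1+h)-V(1)\bigr)-(W+2U)\bigl(V(1)-1\bigr)-ch^\alpha W .$$
This holds against every scheduler, so by the definition of $V(1)$ the expression is at most $R\,V(1)$. Let $\varepsilon\to0$ with $k$ fixed, and divide by $W$:
$$\Bigl(1-\frac nW\Bigr)\bigl(V(1+h)-V(1)\bigr)\le\Bigl(1+\frac2k\Bigr)\bigl(V(1)-1\bigr)+ch^\alpha .$$
Since $n/W\le1/k$, letting $k\to\infty$ proves the lemma. ∎

**Theorem 10.** For every $\alpha>1$, the optimal ratio of deterministic online algorithms for $\mathsf{GRID}$ is exactly $\rho_\alpha=(2^{1/\alpha}-1)^{-\alpha}$.

*Proof.* The upper bound is that of greedy [3, 6], and it is also the case $N=1$ of Section 3.

Suppose that some deterministic algorithm is $c'$-competitive with $c'<\rho_\alpha$, and choose $c$ with $c'<c<\rho_\alpha$. By Lemma 7, $V(1)$ is finite. Lemma 9 and Observation 6(2) give
$$V(1)\bigl((1+h)^\alpha-2\bigr)+1\le ch^\alpha$$
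for every rational $h>0$. Letting $h\to2^{1/\alpha}-1$ yields $c\ge\rho_\alpha$, a contradiction. ∎

## 5 Lower bounds for randomized algorithms

In both parts we use Yao's principle. We give a finite distribution of inputs, and we compare the expected cost of an arbitrary deterministic algorithm with an upper bound on $\mathrm{OPT}$.

### 5.1 Committing algorithms

We use increasing heights, as in the machine instance of [2]. Here each job is much narrower than the jobs above it in a tree of intervals, and it is confined to one node of the tree. This forces the variance of independent rounding on every committing algorithm.

**The instance.** Fix integers $N\ge2$, $M\ge3$ and $n\ge1$, and heights $h_1,\dots,h_n$. In this subsection $q=1-1/N$, and $w_i=(NM)^{n+1-i}$ for $1\le i\le n+1$.

A *segment of level $i$* is an interval of length $Nw_i$. For $i\le n$, it consists of $N$ *blocks* of length $w_i$. Each block consists of $M$ *cells*, which are segments of level $i+1$. A cell is *eligible* if it is not the first cell of its block.

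The random instance on a segment of level $n+1$ is empty. On a segment of level $i\le n$ it is defined as follows.

1. Release a job of width $w_i$ and height $h_i$ whose feasible interval is the segment.
2. Choose one block uniformly at random and call it *reserved*.
3. Put an independent instance of level $i+1$ on every eligible cell outside the reserved block.

The input is the instance on one segment of level $1$. All its release times are distinct.

Let $B$ be a Bernoulli variable with mean $(M-2)/(N(M-1))$. Define $f_{n+1}=0$ and
$$f_i(a)=\Bigl(1-\frac1M\Bigr)\,\mathbb E\Bigl[\frac1N(a+h_iB)^\alpha+q\,f_{i+1}(a+h_iB)\Bigr].$$

**Lemma 11.** Fix a deterministic committing algorithm and a segment of level $i$ that receives an instance. Condition on the input released before the segment, and suppose that those jobs have been committed so as to put load at least $a$ on every slot of the segment. Then the expected cost per slot of the segment is at least $f_i(a)$.

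*Proof.* We use downward induction on $i$. The case $i=n+1$ is trivial.

The job of the segment is committed before anything that depends on the reserved block is revealed. Its execution interval is $M$ cells long, so it contains at least $M-1$ whole cells. At least $M-2$ of these are eligible. Mark exactly $M-2$ of the $N(M-1)$ eligible cells in this way. Put $a'=a+h_i$ for a marked cell and $a'=a$ for an unmarked one.

Each eligible cell lies in the reserved block with probability $1/N$, and then costs at least $(a')^\alpha$ per slot. Otherwise it receives a fresh instance, and by induction its expected cost per slot is at least $f_{i+1}(a')$. Eligible cells make up a fraction $1-1/M$ of the segment. Averaging over them gives $f_i(a)$. ∎

**Theorem 12.** For every $\alpha>1$, the optimal ratio of randomized committing algorithms for $\mathsf{GRID}$ is exactly $\delta_\alpha$.

*Proof.* The upper bound is Theorem 4.

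For the lower bound, run every job offline in its reserved block. These blocks are disjoint, and those of level $i$ cover at most a fraction $q^{i-1}/N$ of the time. So the optimal cost per slot is at most $\frac1N\sum_iq^{i-1}h_i^\alpha$.

By Lemma 11, the algorithm's expected cost per slot is at least $f_1(0)$. Unrolling the recursion and letting $M\to\infty$ shows that the competitive ratio is at least
$$\frac{\sum_{i=1}^nq^{i-1}\,\mathbb E\bigl(\sum_{j\le i}h_jB_j\bigr)^\alpha}{\sum_{i=1}^nq^{i-1}h_i^\alpha},$$
where the $B_j$ are independent Bernoulli variables with mean $1/N$.

This expression is continuous and invariant under scaling of the heights, so the bound holds for all positive real heights. Taking $h_i=q^{-(i-1)/\alpha}$ turns it into
$$\frac1n\sum_{i=1}^n\mathbb E\Bigl(\sum_{j=0}^{i-1}q^{j/\alpha}B_j\Bigr)^\alpha .$$
By monotone convergence, the limit as $n\to\infty$ is at least $\mathbb E\,Z(1/N,q)^\alpha$. By Lemma 1(3), this tends to $\delta_\alpha$ as $N\to\infty$. ∎

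### 5.2 Arbitrary algorithms and bounded width ratio

Theorems 10 and 12 use arbitrarily large $K$. For bounded $K$, we randomize the nested intervals used by Saha [8] and in [7].

**Theorem 13.** Let $n=\lfloor\min\{\alpha,\,1+\log_5K\}\rfloor$. Every randomized online algorithm has ratio at least $(n/25)^\alpha$ on jobs of unit height whose width ratio is at most $K$.

*Proof.* Let $I_1=[0,5^n)$. For $1\le i\le n$, let $I_{i+1}$ be a uniformly random one of the five equal parts of $I_i$. Then $I_{n+1}$ is a single slot. Job $J_i$ has feasible interval $I_i$ and width $2\cdot5^{n-i}$, so the width ratio is $5^{n-1}\le K$.

Each $J_i$ fits into $I_i\setminus I_{i+1}$. The jobs can therefore run without overlap, and $\mathrm{OPT}\le5^n$.

Fix a deterministic algorithm and condition on $I_1,\dots,I_i$. Let $s$ be the time at which the algorithm starts $J_i$ on the input $J_1,\dots,J_i$. The first fifth of $I_i$ that begins strictly after $s$ lies inside $[s,s+w(J_i))$. With probability $1/5$, this fifth is $I_{i+1}$. In that case no further job is released by time $s$, so $J_i$ does start at $s$ and covers $I_{n+1}$.

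The expected load on $I_{n+1}$ is thus at least $n/5$, and by Jensen's inequality the expected cost is at least $(n/5)^\alpha$. Since $n\le\alpha$, the ratio is at least $(n/5)^\alpha/5^n\ge(n/25)^\alpha$. ∎

Combining Theorem 13 with the upper bound $\rho_\alpha$ and the main theorem of [7], quoted in Section 1, gives the following.

**Corollary 14.** For all $\alpha>1$ and $K\ge2$, the optimal ratio on inputs with width ratio at most $K$ is $\bigl(\Theta(\min\{\alpha,\log K\})\bigr)^\alpha$. This holds for both deterministic and randomized algorithms, with absolute implied constants.

## 6 Conclusion

For every $\alpha>1$, the deterministic competitive ratio of $\mathsf{GRID}$ is $(2^{1/\alpha}-1)^{-\alpha}$, and postponing decisions does not improve it. Randomization strictly improves it, and the ratio of randomized committing algorithms is the Dickman moment $\delta_\alpha$.

We have not determined the exact ratio of randomized algorithms that postpone. It lies between $(\lfloor\alpha\rfloor/25)^\alpha$ and $\delta_\alpha$. The adversary of Section 4 reacts to the algorithm's start times, so it does not apply to this case. The exact ratios for a fixed $K$ and for unit heights also remain open.

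## References

[1] B. Awerbuch, Y. Azar, E. F. Grove, M.-Y. Kao, P. Krishnan and J. S. Vitter. Load balancing in the $L_p$ norm. FOCS 1995.

[2] S. Borst and D. Kashaev. Improved online load balancing in the two-norm. arXiv:2511.03345.

[3] I. Caragiannis. Better bounds for online load balancing on unrelated machines. SODA 2008.

[4] V. Chau, S. Feng and Nguyen Kim Thang. Competitive algorithms for demand response management in smart grid. LATIN 2018.

[5] Z. Huang, K. Patton, P. Yang and J. Zhao. Online correlated exponential clocks. arXiv:2611.11133.

[6] K. Li, Y. Li and V. Nagarajan. Tight analysis for online generalized network design with power functions. arXiv:2611.30912.

[7] F.-H. Liu, H.-H. Liu and P. W. H. Wong. Non-preemptive scheduling in a smart grid model and its implications on machine minimization. arXiv:1602.06659.

[8] B. Saha. Renting a cloud. FSTTCS 2013.

[9] D. M. Topkis. Minimizing a submodular function on a lattice. *Operations Research* 26(2), 1978.
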